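\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ord}{ord}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Lipschitz classification of plane curve germs]{A short proof of the Lipschitz classification of complex plane curve germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two germs of complex plane curves are bilipschitz homeomorphic for the outer metric if and only if they have the same embedded topology, and if and only if they are ambient bilipschitz equivalent (Pham--Teissier, Fernandes, Neumann--Pichon). We give a short elementary proof, with no analytic restriction on the homeomorphisms. In one direction we follow one fibre of a projection and count. In the other we join the Puiseux roots of the two curves by a complex line, and move along it by small Lipschitz perturbations of the identity.
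\end{abstract}
\maketitle

\section{Introduction}

Curves are reduced and carry the outer metric, that is, the distance of $\C^2$.

\begin{theorem}
For germs of complex curves $(C,0),(C',0)\subset(\C^2,0)$ the following are equivalent.
\begin{enumerate}
\item There is a bilipschitz homeomorphism of germs $\phi\colon(C,0)\to(C',0)$.
\item There is such a $\phi$ which is holomorphic except at $0$.
\item There is a homeomorphism of germs $h\colon(\C^2,0)\to(\C^2,0)$ with $h(C)=C'$.
\item There is such an $h$ which is bilipschitz.
\item There is a bijection between the branches of $C$ and those of $C'$ which preserves the characteristic exponents of each branch and the intersection number of each pair of distinct branches.
\end{enumerate}
\end{theorem}

The equivalence of (1)--(4) is the main theorem of Neumann and Pichon \cite[Theorem~1.1]{NP}. Condition (5) is the classical numerical form of (3).

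\subsection*{What we assume}
We use Puiseux's theorem and the formula for intersection numbers, both recalled in Section~\ref{roots}. We also use the purely topological implication (3)$\Rightarrow$(5), due to Burau and Zariski \cite{Bu,Z}; see \cite[\S8.4]{BK} or \cite[Chapter~5]{W}. The earlier proofs, including \cite{NP}, rest on these same facts. We quote no result on the Lipschitz geometry of curves, and we do not assume the classical converse (5)$\Rightarrow$(3).

The implications (2)$\Rightarrow$(1) and (4)$\Rightarrow$(3) are trivial. It therefore suffices to prove
\[
(1)\Rightarrow(5)\quad\text{(Section \ref{count})},\qquad
(5)\Rightarrow(2)\text{ and }(4)\quad\text{(Sections \ref{match} and \ref{move})}.
\]

\subsection*{Earlier proofs}
Pham and Teissier \cite{PT} proved (2)$\Leftrightarrow$(3) using Lipschitz saturation. Fernandes \cite{F} treated subanalytic bilipschitz maps, using orders of contact of arcs.

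Neumann and Pichon \cite{NP} proved the full theorem by three separate arguments. For (1)$\Rightarrow$(3) they study the components of $C$ in two nested balls moving along an arc (the ``bubble trick'', see also \cite{Pi}), and from these they build a tree and a splice diagram. For (3)$\Rightarrow$(2) they compare parametrizations and lift paths. For (3)$\Rightarrow$(4) they cut $\C^2$ into a carrousel of pieces of several types, glue maps defined on the pieces, and correct the result for the truncation of the Puiseux series.

Fernandes, Sampaio and Silva \cite{FSS} gave another proof of (1)$\Rightarrow$(5), valid also for H\"older exponents near $1$. It uses a normal form, four test arcs and a case analysis. In the subanalytic setting, the exponents of a curve are also detected by moderately discontinuous homology \cite{MD}. Recently Bernard and Rangachev \cite{BR} used a cluster argument to show that bi-H\"older maps with exponent near $1$ preserve the multiplicity of a curve.

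\subsection*{What is new}
The theorem is known, and our contribution is the proof. It has two simplifications.

\emph{A count replaces the bubble trick and the trees.} The image under $\phi$ of one fibre of a projection defines an injection between the sets of Puiseux roots which does not decrease contact. The same is true for $\phi^{-1}$. The sets are finite, so contact is preserved. All branches and all tangent lines are treated at once.

\emph{One formula replaces the carrousel, and gives (2) and (4) with the same map.} We interpolate linearly between matching roots, with a complex parameter. Apart from finitely many bad values of the parameter, nearby curves of this family differ by a map $(x,y)\mapsto(x,y+\lambda G(x,y))$ with $G$ Lipschitz and $\lambda$ small. The complement of a finite set in $\C$ is connected, and this ends the proof.

Several ingredients are borrowed. Contact of points in a fibre is the invariant used in \cite{F,NP}. The fact that different sheets cannot be joined by a short path underlies both the bubble trick and the cluster argument of \cite{BR}. Lemma~\ref{matching} is standard combinatorics of Puiseux series (compare \cite[Chapter~4]{W}), proved here for completeness. Deforming Puiseux roots is a familiar device; see \cite{Pa}. Trivializing a family by extending and integrating a Lipschitz vector field goes back to \cite{PT}. Because our family is linear, we need no saturation, no integration and no estimate uniform in the parameter.

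\section{Roots and distances}\label{roots}

We write $f\lesssim g$ if $f\le Kg$ for a constant $K$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

Choose linear coordinates $(x,y)$ so that the $y$-axis is tangent to neither curve. Let $n$ be a common multiple of the multiplicities of all branches of $C$ and $C'$, and let $\mu$ be the group of $n$-th roots of unity. For $a,b\in t^n\C\{t\}$ and $\zeta\in\mu$ put
\[
\gamma_a(t)=(t^n,a(t)),\qquad a^\zeta(t)=a(\zeta t),\qquad v(a,b)=\ord_t(a-b)\in[n,\infty].
\]
Clearly $v(a^\zeta,b^\zeta)=v(a,b)$ and $v(a,c)\ge\min(v(a,b),v(b,c))$.

By Puiseux's theorem \cite[Chapter~2]{W} there is a finite $\mu$-invariant set $R\subset t^n\C\{t\}$, the set of \emph{roots} of $C$, with the following property. For small $t\ne0$, the points of $C$ over $x=t^n$ are the pairwise distinct points $\gamma_a(t)$, $a\in R$. The branches of $C$ correspond to the $\mu$-orbits $A\subset R$, and we identify a branch with its orbit. The punctured branches are the connected components of $C\setminus\{0\}$. The intersection number of distinct branches is the order in $x$ of the resultant of their Weierstrass polynomials, that is,
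\begin{equation}\label{int}
A\cdot B=\frac1n\sum_{a\in A,\ b\in B}v(a,b).
\end{equation}
We write $R'$ for the set of roots of $C'$.

For $a=\sum\alpha_it^i\in A$ put $e_k=\gcd(\{n\}\cup\{i\le k:\alpha_i\ne0\})$ and $E(A)=\{k:e_k<e_{k-1}\}$. By definition, the \emph{characteristic exponents} of $A$ are the numbers $k/n$ with $k\in E(A)$. Since $a-a^\zeta=\sum\alpha_i(1-\zeta^i)t^i$, we have $v(a,a^\zeta)>k$ if and only if $\zeta^{e_k}=1$. Also $e_k=\gcd(\{n\}\cup\{i\in E(A):i\le k\})$. Hence, with $\min\emptyset=\infty$,
\begin{equation}\label{char}
E(A)=\{v(a,b):b\in A,\ b\ne a\},\qquad v(a,a^\zeta)=\min\{k\in E(A):\zeta^k\ne1\}.
\end{equation}

Call $t,u\in\C$ \emph{aligned} if $|t-u|\le|t-\zeta u|$ for all $\zeta\in\mu$. This holds when $u/t$ is close to $1$. It can always be achieved by multiplying $u$ by an element of $\mu$.

\begin{lemma}\label{distance}
Fix $a,b\in t^n\C\{t\}$. For small aligned $t,u$, with the convention $|t|^\infty=0$,
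\[
|\gamma_a(t)-\gamma_b(u)|\asymp|t^n-u^n|+|t|^{v(a,b)}.
\]
\end{lemma}

\begin{proof}
Let $r=\max(|t|,|u|)$. For $\zeta\in\mu$ we have $|1-\zeta|\,r\le|t-u|+|t-\zeta u|\le2|t-\zeta u|$. The derivative of $b$ is $O(r^{n-1})$ on the segment $[t,u]$, so
\[
|b(t)-b(u)|\lesssim r^{n-1}|t-u|\lesssim\prod_{\zeta\in\mu}|t-\zeta u|=|t^n-u^n|.
\]
Therefore
\[
|\gamma_a(t)-\gamma_b(u)|\asymp|t^n-u^n|+|a(t)-b(u)|\asymp|t^n-u^n|+|a(t)-b(t)|.
\]
Finally, $|a(t)-b(t)|\asymp|t|^{v(a,b)}$.
\end{proof}

\section{A bilipschitz map preserves the numerical data}\label{count}

\begin{proposition}
Condition \textup{(1)} implies condition \textup{(5)}.
\end{proposition}

\begin{proof}
Being a homeomorphism of germs, $\phi$ induces a bijection $A\mapsto A'$ of branches. Call $a,b\in R$ \emph{tangent} if $v(a,b)>n$, that is, if they have the same coefficient of $t^n$. This is an equivalence relation, and roots of the same branch are tangent.

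\smallskip
\emph{Step 1: a map $\sigma\colon R\to R'$.}
Let $t$ run through a sequence of nonzero numbers tending to $0$. Let $x_a=x_a(t)$ be the first coordinate of $\phi(\gamma_a(t))$. We have $|(x,y)|\asymp|x|$ on both curves and $|\phi(p)|\asymp|p|$, so $|x_a|\asymp|t|^n$. If $a,b$ are tangent, then $|x_a-x_b|\lesssim|t|^{v(a,b)}=o(|t|^n)$, so $x_a/x_b\to1$. We can therefore choose $n$-th roots $u_a$ of the $x_a$ such that
\[
u_a/u_b\to1\quad\text{whenever $a,b$ are tangent.}
\]
Indeed, choose $u_c$ freely for one $c$ in each class, and for $a$ in that class put $u_a=u_c(x_a/x_c)^{1/n}$, using the principal value. Note that $|u_a|\asymp|t|$. Define $\sigma a\in R'$ by
\[
\phi(\gamma_a(t))=\gamma_{\sigma a}(u_a).
\]
There are finitely many maps $R\to R'$, so after passing to a subsequence $\sigma$ does not depend on $t$. By construction $\sigma(A)\subset A'$ for each branch $A$.

\smallskip
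\emph{Step 2: $v(\sigma a,\sigma b)\ge v(a,b)$.}
This is trivial if $v(a,b)=n$. Otherwise $u_a,u_b$ are eventually aligned, and Lemma~\ref{distance} gives
\[
|t|^{v(\sigma a,\sigma b)}\lesssim|\gamma_{\sigma a}(u_a)-\gamma_{\sigma b}(u_b)|\lesssim|\gamma_a(t)-\gamma_b(t)|\asymp|t|^{v(a,b)}.
\]
The claim follows since $t\to0$.

\smallskip
\emph{Step 3: $\sigma$ is injective.}
Suppose $\sigma a=\sigma b=c$. Then $a,b$ lie in the same branch, so they are tangent and $|u_a-u_b|=o(|t|)$. Thus the path $\gamma_c([u_a,u_b])$ in $C'$ has length $o(|t|^n)$. Its image under $\phi^{-1}$ is a path in $C$ from $\gamma_a(t)$ to $\gamma_b(t)$, also of length $o(|t|^n)$. For small $t$ this path lies over the disc $|x-t^n|<|t|^n$. Over this disc $C$ is the disjoint union of the graphs $y=d(x^{1/n})$, $d\in R$, where $x^{1/n}$ is the holomorphic root with value $t$ at $t^n$. The path stays in one graph, so $a=b$.

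\smallskip
\emph{Step 4: counting.}
Let $\Sigma(R)$ be the sum of $v(a,b)$ over all pairs of distinct roots in $R$. Steps 2 and 3 give $|R|\le|R'|$ and $\Sigma(R)\le\Sigma(R')$. The same argument for $\phi^{-1}$ gives the opposite inequalities. So $\sigma$ is a bijection, and equality always holds in Step~2. In particular $\sigma(A)=A'$ for each $A$. Now \eqref{int} and \eqref{char} give $A\cdot B=A'\cdot B'$ and $E(A)=E(A')$.
\end{proof}

\section{Matching the roots}\label{match}

\begin{lemma}\label{matching}
If \textup{(5)} holds, there is a bijection $R\to R'$, $a\mapsto a'$, such that $(a^\zeta)'=(a')^\zeta$ and $v(a',b')=v(a,b)$ for all $a,b\in R$ and $\zeta\in\mu$.
\end{lemma}

\begin{proof}
Let $A\mapsto A'$ be the bijection in (5). By \eqref{char}, for any $a\in A$ and $a'\in A'$ the rule $a^\zeta\mapsto(a')^\zeta$ is a well-defined equivariant bijection $A\to A'$ preserving $v$. We must choose one pair $(a,a')$ for each branch so that $v$ is also preserved between different branches.

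If $c$ maximizes $v(a,\cdot)$ on a set $S$, then
\begin{equation}\label{near}
v(a,d)=\min\bigl(v(a,c),v(c,d)\bigr)\qquad\text{for all }d\in S.
\end{equation}
Indeed, $\ge$ always holds. Conversely $v(a,c)\ge v(a,d)$, and hence also $v(c,d)\ge v(a,d)$.

For $A\ne B$ let $\kappa(A,B)$ be the maximum of $v$ on $A\times B$. By $\mu$-invariance, for every $c\in B$ there is $a\in A$ with $v(a,c)=\kappa(A,B)$. Moreover $\sum_{d\in B}v(a,d)$ is the same for all $a\in A$. So \eqref{int} and \eqref{near} give
\[
A\cdot B=\frac{|A|}{n}\sum_{d\in B}\min\bigl(\kappa(A,B),v(c,d)\bigr).
\]
The right side is a strictly increasing function of $\kappa(A,B)$, because of the term $d=c$. By the first paragraph, $A'$ and $B'$ give the same function. Hence $\kappa(A',B')=\kappa(A,B)$.

Now add the branches one at a time, choosing any pair for the first. Suppose the bijection is constructed on a union $S$ of branches, and let $A$ be another branch. Take a branch $B\subset S$ with $k=\kappa(A,B)$ maximal, and take $c\in B$. Choose $a\in A$ and $a'\in A'$ with $v(a,c)=v(a',c')=k$. Then $c$ maximizes $v(a,\cdot)$ on $S$, and $c'$ maximizes $v(a',\cdot)$ on the image of $S$. By \eqref{near},
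\[
v(a,d)=\min(k,v(c,d))=\min(k,v(c',d'))=v(a',d')\qquad\text{for all }d\in S.
\]
By $\mu$-invariance, $a^\zeta\mapsto(a')^\zeta$ extends the bijection to $S\cup A$ as required.
\end{proof}

\section{The ambient map}\label{move}

\begin{proposition}\label{ambient}
Given a bijection as in Lemma~\ref{matching}, there is a bilipschitz homeomorphism $h$ of $\C^2$ such that $h(\gamma_a(t))=\gamma_{a'}(t)$ for all $a\in R$ and all small $t$.
\end{proposition}

\begin{proof}
For $a\in R$ and $s\in\C$ put $\delta_a=a'-a$ and $a_s=a+s\delta_a$. If $a\ne b$, then $a-b$ and $a'-b'$ have the same order $k=v(a,b)$. So $\delta_a-\delta_b$ and $a_s-b_s$ have order at least $k$. The coefficient of $t^k$ in $a_s-b_s$ is an affine function of $s$ which is nonzero at $0$ and at $1$. Hence
\[
\Omega=\{s\in\C: v(a_s,b_s)=v(a,b)\text{ for all }a,b\in R\}
\]
contains $0$ and $1$ and has finite complement in $\C$. In particular $\Omega$ is connected.

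Call $s_1,s_2\in\Omega$ \emph{equivalent} if some bilipschitz homeomorphism of $\C^2$ sends $\gamma_{a_{s_1}}(t)$ to $\gamma_{a_{s_2}}(t)$ for all $a\in R$ and all small $t$. This is an equivalence relation. It suffices to show that its classes are open, since then $0$ and $1$ are equivalent.

Fix $s\in\Omega$. We claim that there are $L,\varepsilon>0$ such that
\begin{equation}\label{lip}
|\delta_a(t)-\delta_b(u)|\le L\,|\gamma_{a_s}(t)-\gamma_{b_s}(u)|\qquad(a,b\in R,\ \ |t|,|u|<\varepsilon).
\end{equation}
By equivariance, neither side changes when $(b,u)$ is replaced by $(b^{1/\zeta},\zeta u)$. So we may assume that $t,u$ are aligned. Since $v(\delta_a,\delta_b)\ge v(a,b)=v(a_s,b_s)$, Lemma~\ref{distance} gives
\[
|\delta_a(t)-\delta_b(u)|\le|\gamma_{\delta_a}(t)-\gamma_{\delta_b}(u)|\lesssim|t^n-u^n|+|t|^{v(a,b)}\asymp|\gamma_{a_s}(t)-\gamma_{b_s}(u)|,
\]
which proves the claim.

By \eqref{lip}, the formula $g(\gamma_{a_s}(t))=\delta_a(t)$ gives a well-defined $L$-Lipschitz function $g$ on the set $X=\{\gamma_{a_s}(t):a\in R,\ |t|<\varepsilon\}$. A real $L$-Lipschitz function $f$ on $X$ has the $L$-Lipschitz extension $p\mapsto\inf_{q\in X}(f(q)+L|p-q|)$ to $\C^2$ (McShane \cite{M}). Applying this to the real and imaginary parts of $g$, we get a $2L$-Lipschitz extension $G\colon\C^2\to\C$. For $\lambda\in\C$ with $|\lambda|<1/(4L)$ put
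\[
H(x,y)=\bigl(x,\ y+\lambda G(x,y)\bigr).
\]
This is the identity plus a $\frac12$-Lipschitz map. So $\frac12|p-q|\le|H(p)-H(q)|\le\frac32|p-q|$, and $H$ is onto by the contraction principle. For $|t|<\varepsilon$,
\[
H(\gamma_{a_s}(t))=\bigl(t^n,\ a_s(t)+\lambda\delta_a(t)\bigr)=\gamma_{a_{s+\lambda}}(t).
\]
Thus $s$ is equivalent to every point of $\Omega$ at distance less than $1/(4L)$ from it.
\end{proof}

\begin{proof}[End of the proof of the Theorem]
Assume (5), and let $h$ be given by Lemma~\ref{matching} and Proposition~\ref{ambient}. Then $h(0)=0$ and $h(C)=C'$ as germs, which is (4). The maps $\gamma_a$, for $t\ne0$, are local holomorphic parametrizations covering $C\setminus\{0\}$, and $h\circ\gamma_a=\gamma_{a'}$ is holomorphic. So the bilipschitz map $h|_C$ is holomorphic except at $0$, which is (2).
\end{proof}

\begin{remark}
The real segment $[0,1]$ need not lie in $\Omega$, which is why $s$ is complex. Take the curves $y(y-x^2)=0$ and $y(y+x^2)=0$, with $n=1$ and the matching $0\mapsto0$, $t^2\mapsto-t^2$. The two branches collide at $s=\frac12$, and $\Omega=\C\setminus\{\frac12\}$.
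\end{remark}

\begin{thebibliography}{99}

\bibitem{BR} F.~Bernard and A.~Rangachev, \emph{H\"older continuity of meromorphic functions and equisingularity}, arXiv:2611.27974 (2026).

\bibitem{BK} E.~Brieskorn and H.~Kn\"orrer, \emph{Plane Algebraic Curves}, Birkh\"auser, 1986.

\bibitem{Bu} W.~Burau, \emph{Kennzeichnung der Schlauchknoten}, Abh. Math. Sem. Univ. Hamburg \textbf{9} (1932), 125--133; \emph{Kennzeichnung der Schlauchverkettungen}, ibid. \textbf{10} (1934), 285--297.

\bibitem{F} A.~Fernandes, \emph{Topological equivalence of complex curves and bi-Lipschitz homeomorphisms}, Michigan Math. J. \textbf{51} (2003), 593--606.

\bibitem{FSS} A.~Fernandes, J.~E.~Sampaio and J.~P.~Silva, \emph{H\"older equivalence of complex analytic curve singularities}, Bull. London Math. Soc. \textbf{50} (2018); arXiv:1704.00755.

\bibitem{MD} J.~Fern\'andez de Bobadilla, S.~Heinze, M.~Pe Pereira and J.~E.~Sampaio, \emph{Moderately discontinuous homology}, Comm. Pure Appl. Math. \textbf{75} (2022); arXiv:1910.12552.

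\bibitem{M} E.~J.~McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. \textbf{40} (1934), 837--842.

\bibitem{NP} W.~D.~Neumann and A.~Pichon, \emph{Lipschitz geometry of complex curves}, J. Singul. \textbf{10} (2014), 225--234; arXiv:1302.1138.

\bibitem{Pa} A.~Parusi\'nski, \emph{A criterion for topological equivalence of two variable complex analytic function germs}, Proc. Japan Acad. Ser. A \textbf{84} (2008); arXiv:0804.0142.

\bibitem{PT} F.~Pham and B.~Teissier, \emph{Fractions lipschitziennes d'une alg\`ebre analytique complexe et saturation de Zariski}, \'Ecole Polytechnique, 1969. English translation in Lecture Notes in Math. \textbf{2280}, Springer, 2020; arXiv:2006.10982.

\bibitem{Pi} A.~Pichon, \emph{An introduction to Lipschitz geometry of complex singularities}, in Lecture Notes in Math. \textbf{2280}, Springer, 2020.

\bibitem{W} C.~T.~C.~Wall, \emph{Singular Points of Plane Curves}, London Math. Soc. Student Texts \textbf{63}, Cambridge University Press, 2004.

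\bibitem{Z} O.~Zariski, \emph{On the topology of algebroid singularities}, Amer. J. Math. \textbf{54} (1932), 453--465.

\end{thebibliography}
\end{document}
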